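\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\res}[1]{\!\downarrow_{#1}}
\newcommand{\ol}{\overline}
\newcommand{\iso}{\cong}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ad}{ad}

\numberwithin{equation}{section}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corol}[equation]{Corollary}

\title{Permutation modules over arbitrary rings and Weiss' Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Let $G$ be a finite $p$-group with normal subgroup $N$. A theorem of A.\ Weiss \cite{Weiss88} recognizes permutation $\Z_pG$-lattices from their restriction to $N$ and their $N$-fixed points. Weiss later allowed finite extensions of $\Z_p$ as coefficients \cite{Weiss93}, and MacQuarrie, Symonds and Zalesskii brought the result to the following form:

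\begin{theorem}[{\cite[Thm 1.2]{MSZ}}]\label{MSZ theorem}
Suppose that $R$ is a complete discrete valuation ring of characteristic $0$ and residue characteristic $p$. If $U$ is a pseudocompact $RG$-lattice such that $U\res{N}$ is free and $U^N$ is a permutation module, then $U$ is a permutation module.
\end{theorem}

Two hypotheses limit the reach of this theorem. The first is freeness over $N$. For lattices of finite rank it has been replaced by necessary and sufficient conditions, by MacQuarrie and Zalesskii \cite{MZ} when $R=\Z_p$ and $|N|=p$, and recently by Estanislau \cite{Est} for all $N$ and all $R$ as above. The second is the hypothesis on $R$, which all of these results retain. It cannot simply be deleted, since Theorem \ref{MSZ theorem} is false over every field of characteristic $p$ and over every $\Z/p^n$.

We remove both restrictions. Let $R$ be any ring, not necessarily commutative. As in \cite{MSZ}, an \emph{$R$-permutation module} is a direct summand of a permutation module, which may have any rank. When $R$ is a commutative local ring of residue characteristic $p$, these are just the permutation modules. Given an $RG$-module $U$, write $\ol U=U/pU$ and filter $\ol U^N$ by the images of the relative trace maps:
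$$F_i\ol U=\sum_{K\leqslant N,\ |K|\leqslant p^i}\Tr_K^N(\ol U^K).$$
We consider the following conditions on $U$:
\begin{itemize}
\item[(W1)] $U\res{N}$ is an $R$-permutation module;
\item[(W2)] $U^N$ is an $R$-permutation module for $G/N$;
\item[(W3)] each $F_i\ol U$ is a direct summand of the $RG$-module $\ol U^N$;
\item[(C)] $U\res{\langle g\rangle N}$ is an $R$-permutation module for every $g\in G$.
\end{itemize}
Condition (C) implies (W1). If $U\res{N}$ is projective then $F_0\ol U=\ol U^N$, so that (W3) holds automatically.

\begin{theorem}\label{main}
Let $R$ be a ring, $G$ a finite $p$-group, $N$ a normal subgroup of $G$ and $U$ an $RG$-module.
\begin{enumerate}
\item $U$ is an $R$-permutation module if, and only if, it satisfies \textup{(C)}, \textup{(W2)} and \textup{(W3)}.
\item If $p$ is not a zero divisor in $R$, then $U$ is an $R$-permutation module if, and only if, it satisfies \textup{(W1)}, \textup{(W2)} and \textup{(W3)}.
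\end{enumerate}
The same statements hold for pseudocompact modules over a commutative pseudocompact ring.
\end{theorem}

Part 2 contains Theorem \ref{MSZ theorem} and Estanislau's characterization (see \S\ref{Section Weiss}), and extends them to modules of arbitrary rank over rings such as $\Z$ and $\Z_p[[x_1,\ldots,x_d]]$. Its hypothesis on $R$ is the best possible, in that Weiss' criterion fails over every commutative ring with $p$-torsion. Part 1 says that this failure is always visible on a subgroup that is cyclic modulo $N$. To our knowledge this is new even for finite dimensional $\F_pG$-modules that are free over $N$.

Part 1 also allows us to determine exactly how much precision is lost when the hypotheses of Part 2 are known only modulo $p^n$:

\begin{theorem}\label{main mod pn}
Let $R$ be a ring that is free as a $\Z/p^n$-module, and suppose that $G/N$ has exponent $p^e$ with $e<n$. If the $RG$-module $U$ satisfies \textup{(W1)}, \textup{(W2)} and \textup{(W3)}, then $U/p^{n-e}U$ is an $R/p^{n-e}$-permutation module.
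\end{theorem}

The exponent $n-e$ is optimal for every $p$ and all $n>e\geqslant1$, and for $n\leqslant e$ not even $\ol U$ need be a permutation module.

Weiss used his theorem to conjugate finite $p$-groups of units of $\Z_pN$ into $N$. In the same way we obtain:

\begin{corol}\label{units}
Let $N$ be a finite $p$-group, let $R$ be a commutative local ring of residue characteristic $p$ and let $H$ be a finite $p$-group of augmentation-$1$ units of $RN$, of exponent $p^e$.
\begin{enumerate}
\item If each element of $H$ is conjugate in $(RN)^\times$ to an element of $N$, then $H$ is conjugate to a subgroup of $N$.
\item If $R$ is free over $\Z/p^n$ with $n>e$, then the image of $H$ in $(R/p^{n-e})N$ is conjugate to a subgroup of $N$.
\end{enumerate}
Consequently, a finite $p$-group of exponent $p^e$ is determined up to isomorphism by its group ring over $\Z/p^{e+1}$.
\end{corol}

A finite $p$-group is determined by its group ring over $\Z_p$ \cite{RS,Weiss88}, and hence, by compactness, over some $\Z/p^n$. It need not be determined by its group algebra over $\F_p$ \cite{GMR}. Margolis and Sakurai \cite{MaSa} showed that counterexamples of this kind are told apart over $\Z/4$. We do not know whether the modulus $p^{e+1}$ in the last assertion of the corollary can be lowered.

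The central induction follows the plan of Weiss, as recast in \cite[\S 8]{MSZ}: we split off what is induced from proper subgroups, diagonalize the quotient and show that the resulting extension splits. We run this induction on $U$ itself, without passing to monomial lattices. To make it work in characteristic $p$, we replace the vanishing of $H^1$ for permutation lattices by the fact that $H^1$ of a permutation module is detected on cyclic subgroups. The splitting of the filtration dual to ours, on the coinvariants, is a step in Estanislau's proof \cite{Est}, which builds on \cite{MZ}. None of the earlier versions of Weiss' Theorem is used in our arguments.

\section{Definitions and background}

Throughout, $G$ is a finite $p$-group, $N$ is a normal subgroup of $G$ and $k=\F_p$. A bar always denotes reduction modulo $p$. Modules are abstract left modules, except in one part of \S\ref{Section Weiss}.

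\subsection{Permutation modules}

An \emph{$RG$-lattice} is an $RG$-module that is projective over $R$. Given an abelian group $A$ and a $G$-set $X$, write $A[X]=A\otimes_{\Z}\Z[X]$. The permutation modules are the modules $R[X]$. As in \cite[\S 6]{MSZ}, a homomorphism $V\to U$ is \emph{supersurjective} if $V^H\to U^H$ is surjective for all $H\leqslant G$.

\begin{lemma}\label{basic}
Let $P$ be an $R$-permutation module and $A$ a right $R$-module.
\begin{enumerate}
\item $P^N$ is an $R$-permutation module for $G/N$, and $A\otimes_RP^H\to(A\otimes_RP)^H$ is bijective for all $H\leqslant G$. In particular $\ol{P^H}=\ol P^H$, and $P\to P/\mathfrak aP$ is supersurjective for every ideal $\mathfrak a$.
\item Homomorphisms from $P$ lift along supersurjective homomorphisms. In particular, a supersurjective homomorphism onto $P$ splits.
\item A class in $H^1(G,A\otimes_RP)$ that vanishes on every cyclic subgroup is zero. If $A$ has no $p$-torsion then $H^1(G,A\otimes_RP)=0$.
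\end{enumerate}
\end{lemma}

\begin{proof}
All the assertions pass to direct sums and summands, so we may suppose that $P=R[G/L]$. Part 1 follows by considering orbit sums, and Part 2 from $\Hom_{RG}(P,V)\iso V^L$. For Part 3, the Eckmann--Shapiro isomorphism $H^1(G,A[G/L])\to\Hom(L,A)$ is restriction to $L$ followed by projection to the trivial coset. A homomorphism $L\to A$ that vanishes on cyclic subgroups is zero, and there are no non-zero homomorphisms if $A$ has no $p$-torsion.
\end{proof}

If $R$ is commutative and local of residue characteristic $p$, then each $R[G/L]$ has a local endomorphism ring, so every $R$-permutation module is a permutation module. See \cite[\S 26]{AF} for abstract modules and \cite[\S 3]{MSZ} for pseudocompact ones.

\subsection{Complete lattices}\label{subsection complete}

Let $\Lambda$ be $k$ or $\Z_p$. By a \emph{complete $\Lambda G$-lattice} we mean any $kG$-module if $\Lambda=k$, and a torsion-free $\Z_pG$-module $U$ with $U=\varprojlim U/p^jU$ if $\Lambda=\Z_p$. A \emph{basis} of $U$ is a subset $X$ that maps bijectively to a $k$-basis of $\ol U$. In this case $U$ is the $p$-adic completion $\Lambda\langle X\rangle$ of $\Lambda[X]$. By extending bases, one sees that a homomorphism of complete lattices that is injective modulo $p$ is injective, and that its cokernel is a complete lattice.

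A \emph{complete permutation lattice} is a complete lattice with a $G$-stable basis. It is a finite sum $\bigoplus_HA_H[G/H]$, where each $A_H$ is a complete lattice with trivial action. The proof of Lemma \ref{basic} therefore applies to such a lattice $P$. Thus $P^N$ is a complete permutation lattice, $\ol{P^H}=\ol P^H$, and a supersurjective homomorphism from a complete lattice onto $P$ splits. Moreover, $H^1(G,P)$ is detected on cyclic subgroups, and is zero if $\Lambda=\Z_p$.

\section{The trace filtration}

Given a $kG$-module $V$, define $F_iV\leqslant V^N$ as in the introduction, with $F_{-1}V=0$, and put
$$\Phi_N^i(V)=F_iV/F_{i-1}V,\qquad \Phi_N(V)=\bigoplus_i\Phi_N^i(V).$$
These are additive functors to $k[G/N]$-modules, and the underlying vector spaces depend only on $V\res{N}$. For $K\leqslant N$ of order $p^i$, let $\Phi_{N,K}(V)$ be the image of $\Tr_K^N(V^K)$ in $\Phi_N^i(V)$. It is a natural quotient of $V^K$.

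Suppose that $V\res{N}=k[X]$. The map $\Tr_K^N$ sends the $K$-orbit sum of $x\in X$ to $|N_x:K_x|$ times its $N$-orbit sum. Hence $\Tr_K^N(V^K)$ is spanned by the sums of those $N$-orbits whose stabilizers are $N$-conjugate to subgroups of $K$. It follows that $\Phi_N(V)$ has a basis indexed by $N\backslash X$, and that
\begin{equation}\label{decomposition}
\Phi_N(V)=\bigoplus_K\Phi_{N,K}(V),
\end{equation}
where $K$ runs through the subgroups of $N$ up to $N$-conjugacy, and $\Phi_{N,K}(V)$ is spanned by the orbits isomorphic to $N/K$. By naturality, \eqref{decomposition} also holds for direct summands of $k[X]$. If $X$ is stable under $G$, then $\Phi_N(V)$ is the permutation module $k[N\backslash X]$.

The next lemma, in which we take $N=G$, is a version for arbitrary dimension of well-known facts about $p$-permutation modules (cf.\ \cite{Broue}).

\begin{lemma}\label{Phi}
Let $P$ and $Q$ be $k$-permutation $kG$-modules and let $f:P\to Q$ be a homomorphism.
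\begin{enumerate}
\item Every linear map $\Phi_G(P)\to\Phi_G(Q)$ that respects \eqref{decomposition} is induced by a homomorphism $P\to Q$.
\item An endomorphism $a$ of $P$ with $\Phi_G(a)=0$ is nilpotent.
\item If $\Phi_G(f)$ is injective then $f$ is a split injection. If $\Phi_G(f)$ is bijective then so is $f$.
\item $Q$ is a permutation module. Indeed, if $P=k[X]$ and $f$ is a split surjection, then $f$ restricts to an isomorphism $k[Y]\to Q$ for some $G$-subset $Y$ of $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
In Parts 1 and 2 we may add a complement to $P$ and suppose that $P=k[X]$. For Part 1, send an orbit representative with stabilizer $H$ to an element of $Q^H$ having the required image in $\Phi_{G,H}(Q)$.

For Part 2, no component $k[O]\to k[O']$ of $a$ between two orbits is an isomorphism. Otherwise $|O|=|O'|$ and the component sends the sum of $O$ to a non-zero multiple of the sum of $O'$, giving a non-zero entry of $\Phi_G(a)$. The modules $k[G/H]$ have simple socle, so are indecomposable, and the radical of $\End_{kG}(\bigoplus_Hk[G/H])$ is nilpotent. Hence there is an $r$ such that every composite of $r$ non-isomorphisms between such modules is zero, and $a^r=0$.

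For Part 3, use Part 1 to find $b:Q\to P$ with $\Phi_G(bf)=1$. By Part 2, $bf$ is an automorphism. If $\Phi_G(f)$ is bijective, the same applies to $fb$. For Part 4, choose for each $H$ up to conjugacy a set of orbits of type $G/H$ that maps to a basis of $\Phi_{G,H}(Q)$. Let $Y$ be the union of these orbits and apply Part 3.
\end{proof}

\begin{lemma}\label{transitive}
On permutation $kG$-modules there is a natural isomorphism $\Phi_G\iso\Phi_{G/N}\circ\Phi_N$. In particular, a homomorphism $f$ of permutation $kG$-modules is a split injection whenever $\Phi_N(f)$ is a split injection of $k[G/N]$-modules.
\end{lemma}

\begin{proof}
Both functors send $k[X]$ to the vector space with basis $G\backslash X$. Let $O$ be an orbit of type $G/H$. A homomorphism $f$ sends the sum of $O$ to a linear combination of sums of orbits of types $G/H'$ with $H'\leqslant H$. The map $\Phi_G(f)$ retains the terms with $H'=H$. The map $\Phi_{G/N}\Phi_N(f)$ retains those with $|H'\cap N|=|H\cap N|$ and $|H'N|=|HN|$, which are the same terms. The last assertion now follows from Lemma \ref{Phi}(3).
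\end{proof}

This allows us to pass from $k$ to any ring of characteristic $p$.

\begin{lemma}\label{descent}
Let $S$ be a $k$-algebra and let $V$ be an $SG$-module satisfying \textup{(W2)} and \textup{(W3)} over $S$. If $V$ is a permutation $kG$-module, then it is an $S$-permutation module.
\end{lemma}

\begin{proof}
By (W3), $\Phi_N(V)\iso V^N$ as $SG$-modules. As $S$ acts by $kG$-endomorphisms, Lemma \ref{transitive} gives an isomorphism of $S$-modules $\Phi_G(V)\iso\Phi_{G/N}(V^N)$. This module is projective by (W2), because $\Phi_{G/N}(S[X])$ is free on the orbits of $X$. Hence each $A_H=\Phi_{G,H}(V)$ is projective, and $V^H\to A_H$ has an $S$-linear section. These sections define an $SG$-homomorphism $\bigoplus_HA_H[G/H]\to V$, with $H$ taken up to conjugacy. It induces a bijection on $\Phi_G$, so it is bijective by Lemma \ref{Phi}(3).
\end{proof}

The following lemma will reduce our problem to the case $|N|=p$.

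\begin{lemma}\label{devissage}
Let $V$ be a $kG$-module satisfying \textup{(W1)} and \textup{(W3)}, and let $Z\leqslant N$ be a central subgroup of $G$ of order $p$.
\begin{enumerate}
\item The $k[G/Z]$-module $V^Z$ satisfies \textup{(W3)} with respect to $N/Z$.
\item If $V^Z$ is a permutation module, then $V$ satisfies \textup{(W3)} with respect to $Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $V\res{N}=k[X]$. By a family we mean a set $\mathcal F$ of subgroups of $N$ closed under $G$-conjugation and taking subgroups. The $kG$-submodule $F_{\mathcal F}=\sum_{K\in\mathcal F}\Tr_K^N(V^K)$ of $V^N$ has as a basis the sums of the orbits with stabilizers in $\mathcal F$. We claim that there are $kG$-submodules $V_c$, indexed by the $G$-conjugacy classes $c$ of subgroups of $N$, such that
\begin{equation}\label{families}
F_{\mathcal F}=\bigoplus_{c\subseteq\mathcal F}V_c\qquad\text{for every family }\mathcal F.
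\end{equation}
Suppose this has been arranged for families of subgroups of order less than $p^i$, and let $c$ be a class of subgroups of order $p^i$. Let $F_{\leqslant c}$ and $F_{<c}$ correspond to the families of subgroups and of proper subgroups of the members of $c$. By induction $F_{<c}$ is a summand of $F_{i-1}V$, hence of $V^N$ by (W3). So it has a complement $V_c$ in $F_{\leqslant c}$. The basis of orbit sums shows that $F_iV/F_{i-1}V=\bigoplus_cF_{\leqslant c}/F_{<c}$, where $c$ runs through the classes of subgroups of order $p^i$. Thus $F_iV=F_{i-1}V\oplus\bigoplus_cV_c$. Since $F_{\mathcal F}=\sum_{c\subseteq\mathcal F}F_{\leqslant c}$, the claim follows.

The $N/Z$-module $V^Z$ has basis $Z\backslash X$. The $i$th term of its trace filtration is therefore $F_{\mathcal F_i}$, where $\mathcal F_i=\{K:|KZ/Z|\leqslant p^i\}$. Part 1 follows from \eqref{families}.

For Part 2 we need a complement to $D=\Tr_1^Z(V)$ in $V^Z$. Since $D$ is spanned by the sums of the free $Z$-orbits in $X$, the sequence $0\to D\to V^Z\to V^Z/D\to0$ splits over $N$. It therefore remains exact on applying $\Phi=\Phi_{N/Z}$. Let $\mathcal F$ be the family of subgroups not containing $Z$. The $i$th term of the filtration for $D$ is $F_{\mathcal F_i\cap\mathcal F}$. So \eqref{families} identifies $\Phi(D)\to\Phi(V^Z)$ with the inclusion of $\bigoplus_{c\subseteq\mathcal F}V_c$ in $\bigoplus_cV_c$, and $\Phi(V^Z)\to\Phi(V^Z/D)$ is a split surjection of $k[G/N]$-modules.

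Let $X'$ be a $G$-stable basis of $V^Z$, so that $\Phi(V^Z)=k[N\backslash X']$. By Lemma \ref{Phi}(4) there is a $G$-subset $Y$ of $X'$ such that $\Phi(k[Y])\to\Phi(V^Z/D)$ is bijective. By Lemma \ref{Phi}(3), applied to the group $N/Z$, the map $k[Y]\to V^Z/D$ is bijective. Thus $k[Y]$ is the required complement.
\end{proof}

\section{The prime field and the $p$-adic integers}

In this section $\Lambda$ is $k$ or $\Z_p$. For a complete lattice, we read (W1), (W2) and (C) with ``complete permutation lattice'' in place of ``$R$-permutation module''. For $\Lambda=k$ this changes nothing, by Lemma \ref{Phi}(4).

\begin{lemma}\label{diagonal}
Let $N=\langle z\rangle$ have order $p$ and let $U$ be a complete $\Lambda G$-lattice. Suppose that $U$ has a basis permuted freely by $N$ and that $G$ acts trivially on $U^N$. If $\Lambda=k$, suppose also that \textup{(C)} holds. Then $U$ is a complete permutation lattice.
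\end{lemma}

\begin{proof}
Note that $N$ is central. Put $t=z-1$ and $\Sigma=1+z+\cdots+z^{p-1}$. On $U$, the kernel of $t$ is $\Sigma U$ and the kernel of $\Sigma$ is $tU$. The ring $\mathcal O=\Z_pN/(\Sigma)$ is a discrete valuation ring with prime element $t$ and residue field $k$. The $\mathcal O$-module $M=U/\Sigma U$ is $t$-adically complete, and multiplication by $t$ gives a bijection $M\to tU$.

For $g\in G$ we have $(g-1)\Sigma U=0$, so that $(g-1)U\subseteq tU$. Hence there is a unique $\theta_g\in\End_{\mathcal O}(M)$ such that $\theta_g(u+\Sigma U)$ corresponds to $(g-1)u$ under this bijection. Thus $u$ is fixed by $g$ exactly when its image in $M$ is killed by $\theta_g$. On $M$ we have $g=1+t\theta_g$, and
\begin{equation}\label{theta}
\theta_{gh}=\theta_g+\theta_h+t\theta_g\theta_h,\qquad\theta_z=1.
\end{equation}
For $0\leqslant i<p$ let $[i]=1+z+\cdots+z^{i-1}\in\mathcal O$, which is congruent to $i$ modulo $t$. We claim that
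\begin{equation}\label{polynomial}
\prod_{i=0}^{p-1}(\theta_g-[i])=0\qquad\text{for all }g\in G.
\end{equation}
\begin{itemize}
\item If $\Lambda=k$, take a basis of $U$ stable under $\langle g\rangle N$. It is permuted freely by $N$, because $U^N=\Sigma U$, and $g$ fixes each $N$-orbit sum. So each basis element $x$ satisfies $gx=z^ix$ for some $i$, and its image in $M$ is killed by $\theta_g-[i]$.
\item If $\Lambda=\Z_p$, then $M$ is torsion-free. Since $t^p\in pt\mathcal O$, the element $g^p$ acts on $M$ as a member of the group $1+pt\End_{\mathcal O}(M)$. This group has no elements of order $p$: if $1+a$ belongs to it, then $(1+a)^p-1=pa(1+tb)$ for some endomorphism $b$, and $1+tb$ is invertible. Hence on $M$ we have $0=g^p-1=\prod_i(g-z^i)=t^p\prod_i(\theta_g-[i])$, and we may cancel $t^p$.
\end{itemize}

Let $V=M/tM=\ol U/t\ol U$. By \eqref{theta} and \eqref{polynomial}, the endomorphisms of $V$ induced by the $\theta_g$ form a $k$-vector space, all of whose elements satisfy $a^p=a$. Any two elements $a,b$ of such a space commute. This is an analogue over $k$ of a theorem of Motzkin and Taussky \cite{MT}, and we include the short proof. The polynomial $(a+Tb)^p-a^p-T^pb^p$ in $T$ has degree less than $p$ and vanishes on $k$, so it is zero. Its linear coefficient is $\sum_ia^iba^{p-1-i}=(\ad a)^{p-1}(b)$. Therefore $[a,b]=[a^p,b]=(\ad a)^p(b)=0$. It follows that
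$$V=\bigoplus_\chi V_\chi,$$
where $\chi$ runs through the homomorphisms $G\to(k,+)$ with $\chi(z)=1$, and $\theta_g$ acts on $V_\chi$ as $\chi(g)$.

Fix $v\in V_\chi$ and let $H=\ker\chi$. We show that $v$ lifts to $U^H$. Suppose that $m\in M$ lifts $v$ and that $\theta_hm\in t^rM$ for all $h\in H$; for $r=1$, any lift will do. The module $V'=t^rM/t^{r+1}M$ is a quotient of $V$, so it too is a direct sum of simultaneous eigenspaces $V'_\psi$. By \eqref{theta}, the map $c:H\to V'$ sending $h$ to the class of $\theta_hm$ is a homomorphism. By \eqref{polynomial}, its component $c_\psi$ in $V'_\psi$ satisfies
$$\prod_{i=1}^{p-1}(\psi(h)-i)\cdot c_\psi(h)=0.$$
Thus $c_\psi$ vanishes on $H\cap\ker\psi$, and so there is $w_\psi\in V'_\psi$ with $c_\psi(h)=\psi(h)w_\psi$ for all $h\in H$. If $w\in t^rM$ lifts $\sum_\psi w_\psi$, then $\theta_h(m-w)\in t^{r+1}M$ for all $h\in H$. Passing to the limit, we find a lift of $v$ in $M$ killed by every $\theta_h$ with $h\in H$. Any preimage $u\in U$ of this lift is fixed by $H$.

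Since $G=H\times N$, the set $Nu$ is $G$-stable. As $v$ runs through bases of the spaces $V_\chi$, the images of the elements $u$ form a $kN$-basis of the free module $\ol U$. The union of the sets $Nu$ is therefore a $G$-stable basis of $U$.
\end{proof}

\begin{prop}\label{prime rings}
Let $U$ be a complete $\Lambda G$-lattice satisfying \textup{(W1)}, \textup{(W2)} and \textup{(W3)}. If $\Lambda=k$, suppose also that \textup{(C)} holds. Then $U$ is a complete permutation lattice.
\end{prop}

\begin{proof}
We use induction on $|G|+|N|$, the case $N=1$ being trivial. If $|N|>p$, choose $Z\leqslant N$ of order $p$ and central in $G$. By (W1) we have $\ol{U^Z}=\ol U^Z$. So Lemmas \ref{basic}(1) and \ref{devissage}(1) show that $U^Z$ satisfies our hypotheses with respect to $N/Z\leqslant G/Z$, and it is a complete permutation lattice by induction. By Lemma \ref{devissage}(2), $U$ now satisfies our hypotheses with respect to $Z$, and induction applies again.

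Suppose then that $|N|=p$. By induction, $U\res{L}$ is a complete permutation lattice whenever $N\leqslant L<G$. By (W2) and (W3), $\Phi_N^0(\ol U)$ and $\Phi_N^1(\ol U)$ are permutation $k[G/N]$-modules. Note also that $U^G\to\ol U^G$ is surjective, by (W1) and (W2).

Choose a supersurjective homomorphism $\rho:P\to U$ from a complete permutation lattice $P=\Lambda\langle X\rangle$; for instance, $X$ may be the underlying $G$-set of $U$. For $i\in\{0,1\}$ and $N\leqslant L\leqslant G$, with $L$ taken up to conjugacy, put
$$E_{i,L}(U)=\Phi_{G/N,\,L/N}\bigl(\Phi_N^i(\ol U)\bigr),$$
a natural quotient of $\Phi_N^i(\ol U)^L$. The map $E_{i,L}(P)\to E_{i,L}(U)$ is surjective whenever $(i,L)\neq(0,G)$. For $L<G$ this holds because $\rho$ splits over $L$. For $(i,L)=(1,G)$ it holds because each of the maps
$$P^G\to U^G\to\ol U^G\to\Phi_N^1(\ol U)^G$$
is surjective, the last by (W3).

The spaces $E_{i,L}(P)$ have bases indexed by disjoint sets of $G$-orbits in $X$. We can therefore choose a $G$-subset $Y$ of $X$ such that $W=\Lambda\langle Y\rangle$ has $E_{0,G}(W)=0$, while $E_{i,L}(W)\to E_{i,L}(U)$ is bijective for all other $(i,L)$. By Lemma \ref{Phi}, applied to $G/N$,
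\begin{itemize}
\item $\Phi_N^1(\ol W)\to\Phi_N^1(\ol U)$ is an isomorphism,
\item $\Phi_N^0(\ol W)\to\Phi_N^0(\ol U)$ is a split injection, and $G$ acts trivially on its cokernel $T$.
\end{itemize}
By Lemma \ref{Phi}(3), applied to $N$, the map $\ol W\to\ol U$ is a split injection over $N$. We obtain an exact sequence of complete lattices
\begin{equation}\label{extension}
0\to W\to U\to U'\to0.
\end{equation}
The permutation module $\ol{U'}\res{N}$ has $\Phi_N^1(\ol{U'})=0$, so it is free, and its module of fixed points is $T$. Lifting a $kN$-basis, we see that $U'$ has a basis permuted freely by $N$. Every element of $T$ lifts to $\Phi_N^0(\ol U)^G\subseteq\ol U^G$, and hence to $U^G$. So $(U')^N$ has a basis fixed by $G$, and $G$ acts trivially on it.

If $\Lambda=k$, then (C) and Lemma \ref{transitive} show that \eqref{extension} splits over every subgroup $\langle g\rangle N$. In particular $U'$ satisfies (C). For either choice of $\Lambda$, Lemma \ref{diagonal} now shows that $U'$ is a complete permutation lattice.

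Finally, consider the connecting map $(U')^H\to H^1(H,W)$ for $H\leqslant G$. If $\Lambda=\Z_p$, its target is zero. If $\Lambda=k$, its image consists of classes that vanish on all cyclic subgroups, and these are zero by Lemma \ref{basic}(3). Thus $U\to U'$ is supersurjective, and $U\iso W\oplus U'$.
\end{proof}

\section{Lifting from characteristic $p$}

Cliff and Weiss \cite{CW} recognize summands of permutation lattices from a suitable reduction; see also \cite[\S 7]{MSZ}. We need a result of this kind over an arbitrary ring. We begin with the usual averaging argument.

\begin{lemma}\label{average}
Let $U$ be a $\Z H$-module, where $H$ is a finite group, and let $u\in U$ be fixed by $H$ modulo $p|H|U$. There is $u'\in u+pU$ such that $|H|u'$ is fixed by $H$.
\end{lemma}

\begin{proof}
We have $\sum_{h\in H}hu=|H|(u+pb)$ for some $b\in U$. Take $u'=u+pb$.
\end{proof}

\begin{prop}\label{lifting}
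Let $U$ be an $RG$-lattice such that $\ol U$ is an $\ol R$-permutation module. Then $U$ is an $R$-permutation module in each of the following cases:
\begin{enumerate}
\item[\textup{(a)}] $U\res{C}$ is an $R$-permutation module for every cyclic subgroup $C$ of $G$;
\item[\textup{(b)}] $U\to\ol U$ is supersurjective and $p$ is not a zero divisor in $R$;
\item[\textup{(c)}] $U\to\ol U$ is supersurjective and $p$ is nilpotent in $R$.
\end{enumerate}
\end{prop}

\begin{proof}
We first show that $U\to\ol U$ is supersurjective in Case (a) as well. For any two-sided ideal $\mathfrak a$ there is an exact sequence
$$0\to(\mathfrak a/p\mathfrak a)\otimes_{\ol R}\ol U\to U/p\mathfrak aU\to U/\mathfrak aU\to0.$$
By Lemma \ref{basic}(1), the right-hand map is surjective on the fixed points of cyclic subgroups. By Lemma \ref{basic}(3), it is therefore supersurjective. Taking $\mathfrak a=pR,p^2R,\ldots$ in turn, we lift a given $v\in\ol U^H$ to an element of $U$ fixed by $H$ modulo $p|H|U$. Lemma \ref{average} yields a lift $u'$ of $v$ such that each $(h-1)u'$ lies in $pU$ and is killed by $|H|$. As $U$ is a summand of a free $R$-module, this means that $u'$ is fixed by $H$ modulo $\mathfrak bU$, where
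$$\mathfrak b=\{r\in pR:|H|r=0\}.$$
Now take $\mathfrak a=\mathfrak b,p\mathfrak b,\ldots$ in turn. Since $|H|\mathfrak b=0$, we arrive at a lift of $v$ in $U^H$.

In all three cases, choose an exact sequence
\begin{equation}\label{precover}
0\to K\to P\xrightarrow{\rho}U\to0
\end{equation}
with $P$ a permutation module and $\rho$ supersurjective. It splits over $R$. The map $\ol\rho$ is supersurjective, so the reduction of \eqref{precover} splits over $RG$.

In Case (c), the ring homomorphism $\End_{RG}(P)\to\End_{RG}(\ol P)$ is surjective with nilpotent kernel. Lifting an idempotent, we find a summand $P'$ of $P$ such that $P'\to U$ is an isomorphism modulo $p$. As $U$ is projective over $R$ and $p$ is nilpotent, this map is an isomorphism.

In Cases (a) and (b) we claim that $K\to\ol K$ is supersurjective. In Case (a), $\rho$ splits over each cyclic subgroup, so the first paragraph applies to $K$. In Case (b), lift $v\in\ol K^H$ to $w\in P^H$. Then $\rho(w)\in(pU)^H=pU^H$, so $\rho(w)=p\rho(w')$ with $w'\in P^H$, and $w-pw'\in K^H$ lifts $v$.

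It follows that a retraction $\ol P\to\ol K$ lifts to an $RG$-homomorphism $a:P\to K$. Put $x=1-a|_K$. Since $K$ is projective over $R$, we have $x=py$ for some $y\in\End_R(K)$. Although $y$ need not commute with $G$, the product $yx$ does:
$$g(yx)g^{-1}=(gyg^{-1})py=(gxg^{-1})y=xy=yx.$$
Hence $x^2\in p\End_{RG}(K)$. Let $\xi\in H^1(G,\Hom_R(U,K))$ be the class of \eqref{precover}. It is killed by $a|_K$, because this map extends to $P$. So $\xi=x^{2j}\xi$ for all $j$. As $|G|$ annihilates the cohomology group, $\xi=0$ and \eqref{precover} splits.
\end{proof}

\section{Weiss' Theorem}\label{Section Weiss}

\begin{proof}[Proof of Theorem \ref{main}]
If $U=R[X]$, then $F_i\ol U$ is spanned by a $G$-stable subset of the basis of $N$-orbit sums. So $U$ satisfies (W3), and it clearly satisfies the other conditions. All four conditions pass to direct summands, so they are necessary. For sufficiency, note that (W1) makes $U$ a lattice and gives $\ol U^N=\ol{U^N}$. Thus, in both parts, $\ol U$ satisfies (W2) and (W3) over $\ol R$.

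In Part 1, $\ol U$ satisfies (C), (W2) and (W3) over $\ol R$, and hence over $k$. It is a permutation $kG$-module by Proposition \ref{prime rings}, and so an $\ol R$-permutation module by Lemma \ref{descent}. Now apply Proposition \ref{lifting}(a).

In Part 2, the $p$-adic completion $\widehat U$ of $U$ is a complete $\Z_pG$-lattice with $\widehat U/p^j\widehat U=U/p^jU$ for all $j$. The completion of any $R$-permutation module $Q$ is a complete permutation lattice, because $\ol Q$ has a stable $k$-basis, which lifts to a stable subset of $Q$ by Lemma \ref{basic}(1). By the same lemma, $\widehat U^N$ is the completion of $U^N$. Therefore $\widehat U$ satisfies (W1), (W2) and (W3), and is a complete permutation lattice by Proposition \ref{prime rings}. By Lemma \ref{descent}, $\ol U$ is an $\ol R$-permutation module. Moreover, every element of $\ol U^H$ lifts to $(U/p|H|U)^H$. By Lemma \ref{average} it lifts to $U^H$, as $U$ has no $p$-torsion. Now apply Proposition \ref{lifting}(b).

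It remains to treat pseudocompact modules. Here an $R$-permutation module is a continuous summand of a product of modules $R[G/H]$ \cite[\S 2.3]{MSZ}, and necessity follows as before. For sufficiency we change category, in the spirit of \cite[\S 3]{MSZ}. Our hypotheses assert that finitely many modules, among them $U\res{N}$, are $R$-permutation modules. Choose a product $A$ of copies of $R$ so large that each of them is a summand of $A[X]$ for a finite set $X$ on which the relevant group acts.

Let $S$ be the opposite of the ring of continuous $R$-endomorphisms of $A$, regarded as an abstract ring. It has no $p$-torsion if $R$ has none. The functor $\Psi=\Hom_R^{\mathrm{cts}}(A,-)$, from pseudocompact $R$-modules to abstract $S$-modules, is exact. It therefore commutes with fixed points, with reduction modulo $p$ and with the $F_i$. It also sends $A[X]$ to $S[X]$ for finite $X$. So the $SG$-module $\Psi(U)$ inherits the hypotheses on $U$, and is an $S$-permutation module by the abstract case. Being finitely generated, it is a summand of $S[X]=\Psi(A[X])$ for some finite $G$-set $X$. But $\Psi$ is fully faithful on summands of finite sums of copies of $A$, so $U$ is a continuous $RG$-summand of $A[X]$.
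\end{proof}

\noindent\emph{Remark:} We explain how to recover the main theorem of \cite{Est}. There $R$ is as in Theorem \ref{MSZ theorem} and $U$ is a lattice of finite rank. One assumes that $U\res{N}$ and the coinvariants $U_N$ are permutation modules, that $H^1(H,U^N)=0$ for all $H\leqslant G/N$, and that $B=(U/U^N)_N$ has the form $\bigoplus_{j\geqslant1}P_j/p^jP_j$ with each $P_j$ a permutation $R[G/N]$-module. The sequence $0\to U^N\to U_N\to B\to0$ is exact, so $U_N\to B$ is supersurjective. The permutation cover $\bigoplus_{j\geqslant1}P_j\to B$ therefore splits off from it \cite[\S 6]{MSZ}. This gives
$$U_N=\bigoplus_{j\geqslant0}P_j,\qquad U^N=\bigoplus_{j\geqslant0}p^jP_j,$$
for some permutation module $P_0$, and (W2) follows. So does (W3), since for $p^i\leqslant|N|$ the submodule $F_i\ol U$ is the image of $U^N\cap p^{-i}|N|U_N$ in $\ol{U^N}$, as one checks on orbit sums.

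\medskip

\noindent\emph{Remark:} If $R$ is a $\Z_{(p)}$-algebra, Theorem \ref{main} holds for any finite group $G$ with a normal $p$-subgroup $N$. Indeed, every module is then a summand of the module induced from its restriction to a Sylow $p$-subgroup.

\section{Weiss' Theorem modulo $p^n$}

Theorem \ref{main} reduces Theorem \ref{main mod pn} to the case of cyclic $G/N$. In that case we can lift the action to characteristic $0$ by extracting a root.

\begin{proof}[Proof of Theorem \ref{main mod pn}]
The module $U/p^{n-e}U$ satisfies (W2) and (W3) over $R/p^{n-e}$. By Theorem \ref{main}(1) we may therefore suppose that $G=\langle g\rangle N$. Decreasing $e$ only strengthens the conclusion, so we may suppose that $q=|G:N|$ equals $p^e$. Put $m=n-e\geqslant1$. We will construct a complete permutation $\Z_pG$-lattice $\widetilde U$ such that $\widetilde U/p^m\widetilde U\iso U/p^mU$ as $\Z G$-modules. Then $\ol U$ is a permutation $kG$-module and $U/p^mU\to\ol U$ is supersurjective, so the theorem follows from Lemma \ref{descent} and Proposition \ref{lifting}(c).

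Both $U$ and $U^N$ are free over $\Z/p^n$. Lifting stable bases from $\ol U$ and $\ol{U^N}$, we find an $N$-stable $\Z/p^n$-basis $X$ of $U$ and a $G$-stable $\Z/p^n$-basis of $U^N$. Put $\widetilde U=\Z_p\langle X\rangle$ and $B=\widetilde U^N$, so that $\widetilde U/p^n\widetilde U=U$ and $B/p^nB=U^N$. Lift the basis of $U^N$ to a basis of $B$, and let $\sigma$ be the automorphism of $B$ that permutes this basis as $g$ permutes its image. Thus $\sigma^q=1$.

Since $\widetilde U\to U$ is supersurjective for $N$, the action of $g$ lifts to an automorphism $\gamma$ of $\widetilde U$ with $\gamma h=(ghg^{-1})\gamma$ for all $h\in N$. Let $h_0=g^q\in N$ and $E=\End_{\Z_pN}(\widetilde U)$. Then
$$h_0^{-1}\gamma^q=1+p^ny$$
for some $y\in E$ that commutes with $\gamma$.

We claim that $\gamma$ can be chosen so that $\ol y$ is nilpotent. Write $\gamma|_B=\sigma(1+p^nb)$ with $b\in\End_{\Z_p}(B)$. Taking $q$th powers gives
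$$\ol y|_{\ol B}=\sum_{j=0}^{q-1}g^{-j}\,\ol b\,g^j.$$
Using (W3), choose a $G$-stable complement to $F_{i-1}\ol U$ in $F_i\ol U$ for each $i$. This identifies $\ol B$ with $\Phi_N(\ol U)=\bigoplus_K\Phi_{N,K}(\ol U)$. Let $\delta$ send an endomorphism of $\ol B$ to its block diagonal part with respect to this decomposition. Since $g$ permutes the summands, $\delta$ commutes with conjugation by $g$. For $a\in E$ we have $\delta(\ol a|_{\ol B})=\Phi_N(\ol a)$. Every block diagonal endomorphism arises in this way, by Lemma \ref{Phi}(1) and the surjectivity of $E\to\End_{kN}(\ol U)$. Replacing $\gamma$ by $\gamma(1+p^na)$ adds $\ol a|_{\ol B}$ to $\ol b$, so we may arrange that $\delta(\ol b)=0$. Then $\Phi_N(\ol y)=0$, and the claim follows from Lemma \ref{Phi}(2).

Power series over $\Z_p$ can now be evaluated at $y$. Define
$$s=(1+p^ny)^{-1/q}=\sum_{j\geqslant0}\binom{-1/q}{j}p^{nj}y^j.$$
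For $j\geqslant1$ the coefficient of $y^j$ has valuation at least $mj-v_p(j!)\geqslant m$. Hence $s=1+p^mw$, where $w$ is a power series in $y$ over $\Z_p$ without constant term. The automorphism $\gamma'=\gamma s$ satisfies $(\gamma')^q=h_0$ and $\gamma'h=(ghg^{-1})\gamma'$ for $h\in N$. Letting $g$ act as $\gamma'$, we make $\widetilde U$ a complete $\Z_pG$-lattice that agrees with $U$ modulo $p^m$. It satisfies (W1) and (W3).

To check (W2), consider the endomorphism
$$\tau=\frac1q\sum_{j=0}^{q-1}(\gamma')^j\sigma^{-j}$$
of $B[1/p]$. Since $(\gamma')^q=\sigma^q=1$ on $B$, we have $\gamma'\tau=\tau\sigma$. Also $(\gamma')^j\sigma^{-j}\equiv s^j$ modulo $p^n$ on $B$, and
$$\frac1q\sum_{j=0}^{q-1}s^j=\sum_{i=1}^{q}\binom{q-1}{i-1}\frac{p^{m(i-1)}}{i}\,w^{i-1}\in1+w\Z_p[w].$$
So $\tau$ preserves $B$ and is unipotent modulo $p$. It is therefore an automorphism of $B$, and it carries our $\sigma$-stable basis to a $\gamma'$-stable one. Thus (W2) holds, and $\widetilde U$ is a complete permutation lattice by Proposition \ref{prime rings}.
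\end{proof}

\section{Units and examples}

We use the double action of \cite{Weiss88}. Let $R$ be commutative, let $H$ and $N$ be finite $p$-groups and let $\alpha$ be a homomorphism from $H$ to the augmentation-$1$ units of $RN$. Denote by $U_\alpha$ the module $RN$ for $G=H\times N$, with action $(h,z)\cdot u=\alpha(h)uz^{-1}$. It is free over $N$ and $U_\alpha^N$ is trivial of rank $1$, so it satisfies (W1), (W2) and (W3).

\begin{lemma}\label{double action}
If $R$ is local of residue characteristic $p$, then $U_\alpha$ is an $R$-permutation module if, and only if, $\alpha(H)$ is conjugate in $(RN)^\times$ to a subgroup of $N$.
\end{lemma}

\begin{proof}
If $x^{-1}\alpha(H)x\leqslant N$ then $xN$ is a $G$-stable basis. Conversely, if $U_\alpha$ is an $R$-permutation module then it has a $G$-stable basis. This is a single $N$-orbit $xN$, because $U_\alpha^N$ has rank $1$. Then $x$ generates the local ring $RN$ as a right module, so is a unit, and $\alpha(H)x\subseteq xN$.
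\end{proof}

\begin{proof}[Proof of Corollary \ref{units}]
Let $\alpha$ be the inclusion. By Lemma \ref{double action}, Part 1 follows from Theorem \ref{main}(1) and Part 2 from Theorem \ref{main mod pn}.

For the last assertion, let $H$ have exponent $p^e$, put $R=\Z/p^{e+1}$ and suppose that $RH\iso RN$ for a group $N$. Then $|N|=|H|$. Dividing the image of each $h\in H$ by its augmentation, we realize $H$ as a group of augmentation-$1$ units forming a basis of $RN$. In particular $H$ embeds in $(kN)^\times$. By Part 2 it is conjugate there to a subgroup of $N$, which must be $N$ itself.
\end{proof}

We finish by showing that our hypotheses and bounds cannot be relaxed.

\medskip

\noindent\emph{The hypothesis on $R$, and Condition \textup{(C)}.} Let $R$ be commutative, with $pr=0$ for some $r\neq0$, and let $|N|>2$. The central unit $u=1+r\sum_{z\in N}z$ has augmentation $1$ and satisfies $u^p=1$. It does not lie in $N$, even after localizing at a maximal ideal containing the annihilator of $r$. Let $C\neq1$ be a cyclic $p$-group and let $\alpha$ send a generator of $C$ to $u$. By Lemma \ref{double action}, $U_\alpha$ is not an $R$-permutation module. So Weiss' criterion fails over $R$.

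Now let $\Gamma$ be any finite $p$-group containing $C$, and induce $U_\alpha$ to $\Gamma\times N$. The result satisfies (W1), (W2) and (W3). By the Mackey formula, its restriction to $L\times N$ is an $R$-permutation module exactly when $L$ contains no conjugate of $C$. Thus no conjugacy class of maximal cyclic subgroups of $\Gamma$ can be left out of (C).

\medskip

\noindent\emph{Conditions \textup{(W2)} and \textup{(W3)}.} Suppose that $pR\neq R$. Let $G$ be elementary abelian of order $p^3$, and let $X$ be the disjoint union of the sets $G/M$ with $M$ maximal in $G$. Put $U=R[X]/R\omega$, where $\omega=\sum_{x\in X}x$. Every proper subgroup fixes a point of $X$, so over such a subgroup $R[X]\to U$ splits and $U$ is a permutation module. By Lemma \ref{basic}(3), $R[X]\to U$ is supersurjective. It does not split over $G$, because every $RG$-homomorphism $R[X]\to R$ sends $\omega$ into $pR$. Hence $U$ is not an $R$-permutation module.

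For $N=1$, this module satisfies (C) and (W3). For $|N|=p$ it satisfies (C) and (W2), since $U^N=R[X]^N/R\omega$ and $G$ fixes a point of $N\backslash X$. Subtler examples over $\Z_p$, in which $U_N$ is also a permutation module, are given in \cite{MS}.

\medskip

\noindent\emph{The bound in Theorem \ref{main mod pn}.} Let $R=\Z/p^n$, let $N$ be elementary abelian of order $p^2$ and let $H$ be cyclic of order $p^e$ with $e\geqslant1$. If $n>e$, take $u=1+p^{n-e}(z-1)$ with $1\neq z\in N$. Then $u^{p^e}=1$, but $u$ is not congruent modulo $p^{n-e+1}$ to an element of $N$. Let $\alpha$ send a generator of $H$ to $u$. By Lemma \ref{double action}, $U_\alpha/p^{n-e+1}U_\alpha$ is not a permutation module over $\Z/p^{n-e+1}$. If $n\leqslant e$, then every unit $u$ of augmentation $1$ satisfies $u^p\equiv1$ modulo $p$, and so $u^{p^e}=1$. Choosing $u$ with $\ol u\notin N$, we find that $\ol{U_\alpha}$ is not a permutation module.

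\medskip

\noindent\emph{The finiteness of $G$.} Let $N=\langle z\rangle$ have order $p$, and let a topological generator of the group $\Z_p$ act on $U=\Z_pN$ as multiplication by $1+p^2(z-1)$. Then $U$ is a lattice for the pro-$p$ group $\Z_p\times N$ that is free over $N$, with $U^N$ trivial. It is not a permutation module, because it has finite rank and the group acts with infinite image.

\end{document}
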